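\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Db}{\op{D}^{\op{b}}_{\op{coh}}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\HH}{\op{H}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\bar k}

\title{Tilting Line Bundles and Rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over a field of characteristic zero. Suppose that $X$ has a full strong exceptional collection of line bundles $\cO=L_0,\ldots,L_r$, each of which maps nontrivially to the next. We prove that $X$ is rational if its dimension is at most four, and that it is rational in every dimension if the $L_i$ are nef.
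\end{abstract}

\maketitle

\section{Introduction}

A tilting bundle on a smooth projective variety $X$ identifies $\Db(X)$ with the derived category of a finite-dimensional algebra. M.~Ballard and D.~Favero \cite{BF} computed the Hochschild dimension of this algebra, and most of their examples are sums of line bundles on rational varieties. A folklore conjecture, attributed to D.~Orlov, predicted that any variety with a full exceptional collection is rational; see \cite{Via}. Stably irrational varieties with full exceptional collections have now been constructed \cite{SI}. One can still ask about the most classical kind of collection, the kind that appears in A.~King's conjecture.

\begin{question}
Is a smooth projective variety with a full strong exceptional collection of line bundles rational?
\end{question}

For surfaces the answer is yes, by a theorem of M.~Brown and I.~Shipman \cite{BS}. X.~Lin and S.~Zhang recently removed the word ``strong'' from that theorem \cite{LZ1}, and allowed one member to be an arbitrary object \cite{LZ2}. In dimension $d$, C.~Vial showed that only $\PP^d$ has a full exceptional collection of $d+1$ line bundles \cite{Via}. Some threefolds of small Picard number are studied in Appendix B of \cite{SI}.

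In this paper we address the question in higher dimension, with no bound on the length of the collection and no positivity assumption on $\omega_X^\vee$. We call a collection of line bundles $L_0,\ldots,L_r$ \textbf{increasing} if $\Hom(L_i,L_{i+1})\neq0$ for all $i<r$. Fullness will be more than we need. We call the collection \textbf{generically full} if it generates the skyscraper sheaf of a general point. The ground field $k$ has characteristic zero, and ``rational'' means rational over $k$.

\begin{introtheorem}\label{thm:four}
Let $X$ be a smooth projective variety of dimension $d$ with an increasing, generically full, strong exceptional collection of line bundles. Then $X$ is birational to $Z\times\PP^{e}$ for some variety $Z$, where $e=\min(d,3)$. In particular, $X$ is rational if $d\le3$. It is also rational if $d=4$, provided that the collection is full or that $k$ is algebraically closed.
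\end{introtheorem}

\begin{introtheorem}\label{thm:nef}
Let $X$ be a smooth projective variety of any dimension with an increasing, generically full, strong exceptional collection of line bundles $L_0,\ldots,L_r$. If $L_i\otimes L_0^\vee$ is nef for every $i$, then $X$ is rational.
\end{introtheorem}

Beilinson's collection on $\PP^d$ \cite{Bei} satisfies all of these hypotheses. We therefore obtain a criterion for rationality.

\begin{introcor}
A variety is rational if and only if some smooth projective birational model of it has an increasing, generically full, strong exceptional collection of nef line bundles beginning with $\cO$. The word ``nef'' may be omitted
\begin{itemize}
\item in dimension at most three;
\item in dimension four, when $k$ is algebraically closed.
\end{itemize}
\end{introcor}

These results fall short of a complete answer to the question. We do not treat collections that have no increasing, generically full subcollection. From dimension five on, we prove rationality only under the nefness hypothesis.

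The proofs play two facts against each other. First, the top Ext group of a general point is nonzero, and this forces the collection to contain many chains of algebraically independent pencils. Second, exceptionality says that the adjoint bundle $\omega_X\otimes L_r\otimes L_0^\vee$ has no sections. Together they show that $X$ is birational to $F\times\PP^1$ for a suitable divisor $F$, and we then repeat the argument on $F$.

The use of chains of morphisms to test fullness goes back to A.~Kuznetsov's height \cite{Kuz}, and a version for skyscraper sheaves is in \cite{LZ2}. Recognizing lines by the vanishing of an adjoint system is in the tradition of \cite{KO}. What we add is Proposition \ref{prop:exhaustive}, which keeps track of the differentials of the morphisms in a form that survives restriction to a divisor.

\section{Preliminaries}

We work over a field $k$ of characteristic zero, with algebraic closure $\kb$. A variety is a geometrically integral separated scheme of finite type over $k$. By a point of a variety $Z$ we mean a closed point of $Z_{\kb}$. Whenever points are involved, spaces of sections are tacitly extended to $\kb$. A sheaf or complex is \textbf{acyclic} if all of its (hyper)cohomology groups vanish.

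We use the Kawamata--Viehweg vanishing theorem \cite[Theorem 2.64]{KM} in the following form. If $N$ is a nef and big line bundle on a smooth projective variety $Z$, then $\HH^p(Z,\omega_Z\otimes N)=0$ for $p>0$. We also use that, for a birational morphism $\mu:Z'\to Z$ of smooth projective varieties and a line bundle $N$ on $Z$,
\begin{equation}\label{eq:birational}
\HH^p(Z',\mu^*N)=\HH^p(Z,N),\qquad \HH^p(Z',\omega_{Z'}\otimes\mu^*N)=\HH^p(Z,\omega_Z\otimes N).
\end{equation}

\subsection{Collections of line bundles}

\begin{definition}
Line bundles $L_0,\ldots,L_r$ on a smooth projective variety $X$ form a \textbf{strong exceptional collection} if $\Ext^p(L_i,L_j)=0$ for all $i,j$ and all $p>0$, and $\Hom(L_j,L_i)=0$ for $i<j$. The collection is \textbf{full} if it generates $\Db(X)$ as a thick subcategory. It is \textbf{generically full} if the thick subcategory that it generates in $\Db(X_{\kb})$ contains $\cO_x$ for all points $x$ of a dense open subset.
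\end{definition}

A full collection remains full over $\kb$, so it is generically full. For any strong exceptional collection,
\begin{equation}\label{eq:acyclic}
L_i\otimes L_j^\vee\ \text{ is acyclic whenever } i<j .
\end{equation}

Let $\mathcal A$ be the linear category whose objects are the $L_i$. We need the following standard fact from tilting theory \cite{Bon,Kel}; see also \cite[Section 2.3]{BF}.

\begin{lemma}\label{lem:tilting}
The functor $E\mapsto(\mathbf{R}\!\Hom(L_i,E))_i$, from $\op{D}_{\op{qcoh}}(X)$ to the derived category of $\mathcal A$-modules, is fully faithful on the thick subcategory generated by the $L_i$.
\end{lemma}

\subsection{Chains of linear systems}

Restricting an exceptional collection to a divisor usually destroys exceptionality. The following weaker structure is preserved.

\begin{definition}
A \textbf{chain} on a smooth projective variety $Z$, indexed by an interval of integers $[a,b]$, consists of line bundles $L_a,\ldots,L_b$ and nonzero subspaces
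\[
V_{ij}\subset\Hom(L_i,L_j),\qquad a\le i\le j\le b,
\]
which are closed under composition. We write $\phi_{ij}$ for the rational map defined by $V_{ij}$.
\end{definition}

An increasing collection gives a chain with $V_{ij}=\Hom(L_i,L_j)$. A chain can be restricted to a subinterval. It can be pulled back along a morphism whose image lies in none of the base loci. It also has a \textbf{dual}, obtained by dualizing the line bundles and reversing their order.

Let $x$ be a point that is not a base point of any $V_{ij}$. Choose $t\in V_{ij}$ with $t(x)\ne0$, and set
\[
U_{ij}(x)=\{\,d_x(s/t)\ :\ s\in V_{ij}\,\}\subset T_x^*Z .
\]
This is the image of the codifferential of $\phi_{ij}$, so it does not depend on $t$. It is also the space of differentials of the sections in $V_{ij}$ that vanish at $x$. Composing with sections that do not vanish at $x$ shows that
\begin{equation}\label{eq:monotone}
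U_{ij}(x)\subset U_{i'j'}(x)\qquad\text{if } [i,j]\subset[i',j'].
\end{equation}
Note that $U_{ii}(x)=0$. As the characteristic is zero, $\phi_{ij}$ is generically finite if and only if $U_{ij}(x)=T^*_xZ$ for general $x$.

Set $C^0_{ij}(x)=\kb$, and for $p\ge1$ set
\[
C^p_{ij}(x)=\sum_{i\le i_0<i_1<\cdots<i_p\le j}U_{i_0i_1}(x)\otimes\cdots\otimes U_{i_{p-1}i_p}(x)\ \subset\ (T_x^*Z)^{\otimes p}.
\]
We regard $\bigwedge^pT^*_xZ$ as the subspace of alternating tensors in $(T_x^*Z)^{\otimes p}$.

\begin{definition}
A chain indexed by $[a,b]$ on a variety $Z$ of dimension $n$ is \textbf{exhaustive} if
\[
\textstyle\bigwedge^nT_x^*Z\subset C^n_{ab}(x)
\]
for all points $x$ of a dense open subset.
\end{definition}

Reversing the order of the tensor factors preserves $\bigwedge^nT^*_xZ$. Hence the dual of an exhaustive chain is exhaustive.

\section{Rationality}

We begin by extracting from generic fullness the only consequence that we will use.

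\begin{proposition}\label{prop:exhaustive}
The chain defined by an increasing, generically full, strong exceptional collection of line bundles $L_0,\ldots,L_r$ on $X$ is exhaustive.
\end{proposition}

\begin{proof}
We may assume that $k=\kb$ and that $d=\dim X\ge1$. Choose nonzero maps $t_i:L_i\to L_{i+1}$. Let $\iota:\op{Spec}R\to X$ be a nonempty affine open subset on which $L_0$ is trivial and every $t_i$ is invertible. Shrinking it, we may assume that the $L_i$ generate $\cO_x$ for all of its points $x$. Fix such a point.

The $t_i$ trivialize all of the $L_i$ over $\op{Spec}R$. View $R$ as a category with one object. We obtain a linear functor
\[
\rho:\mathcal A\to R,\qquad \rho(s)=\frac{s}{t_{j-1}\cdots t_i}\quad\text{for } s\in\Hom(L_i,L_j),
\]
and $d_x\rho(s)\in U_{ij}(x)$ for every such $s$.

The composition of $\iota_*$ with the functor of Lemma \ref{lem:tilting} is restriction of modules along $\rho$. Let $M$ be the restriction of $k(x)$. Pushforward identifies $\Ext^*_R(k(x),k(x))$ with $\Ext^*_X(\cO_x,\cO_x)$, and $\cO_x$ is generated by the $L_i$. By Lemma \ref{lem:tilting}, the map
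\begin{equation}\label{eq:restriction}
\rho^*:\ \textstyle\bigwedge^dT_xX=\Ext^d_R(k(x),k(x))\longrightarrow\Ext^d_{\mathcal A}(M,M)
\end{equation}
is therefore an isomorphism.

We compute both sides with bar complexes. A $d$-cochain on the left is a multilinear function of $d$ elements of $R$. A $d$-cochain on the right is a multilinear function of $d$ composable morphisms of $\mathcal A$. The map $\rho^*$ is given by composing cochains with $\rho$. A tangent vector $v$ corresponds to the $1$-cocycle $f\mapsto v(f)$, and the Yoneda product is the cup product. Thus, for $\lambda\in(T_xX)^{\otimes d}$, the cocycle
\[
c_\lambda(f_1,\ldots,f_d)=\langle\lambda,\ d_xf_1\otimes\cdots\otimes d_xf_d\rangle
\]
represents the image of $\lambda$ in $\bigwedge^dT_xX$, up to a sign that depends only on $d$.

Suppose that $\lambda$ annihilates $C^d_{0r}(x)$. Consider composable morphisms $s_p:L_{i_{p-1}}\to L_{i_p}$, for $1\le p\le d$. If some $i_{p-1}=i_p$, then $\rho(s_p)$ is constant. If the indices increase strictly, then $d_x\rho(s_1)\otimes\cdots\otimes d_x\rho(s_d)$ lies in $C^d_{0r}(x)$. In either case $c_\lambda(\rho(s_1),\ldots,\rho(s_d))=0$. So $\rho^*c_\lambda=0$, and by \eqref{eq:restriction} the image of $\lambda$ in $\bigwedge^dT_xX$ is zero. In other words, $\lambda$ annihilates $\bigwedge^dT_x^*X$. This holds for every such $\lambda$, so $\bigwedge^dT^*_xX\subset C^d_{0r}(x)$.
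\end{proof}

\subsection{Splitting off a line}

\begin{proposition}\label{prop:cut}
Let $Z$ be a smooth projective variety of dimension $n\ge1$ with an exhaustive chain indexed by $[a,b]$. Assume that
\begin{equation}\label{eq:adjoint}
\HH^0(Z,\omega_Z\otimes L_b\otimes L_a^\vee)=0 .
\end{equation}
Then $\phi_{aj}$ is generically finite for some $j$. Take the smallest such $j$. Let $\mu:Z'\to Z$ be a birational morphism from a smooth projective variety that resolves $\phi_{aj}$, and let $H$ be the pullback of $\cO(1)$ to $Z'$. For general $s\in V_{aj}$, let $F\in|H|$ be the corresponding divisor. Then:
\begin{enumerate}
\item $F$ is a smooth projective variety, and $Z$ is birational to $F\times\PP^1$;
\item the part of the chain indexed by $[j,b]$ pulls back to an exhaustive chain on $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a general point $x$, let $\delta$ be a generator of $\bigwedge^nT_x^*Z$. Write $\iota_v$ for contraction with a tangent vector $v$ in the first tensor factor. If $v\neq0$, then $\iota_v\delta$ is a nonzero alternating tensor.

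By \eqref{eq:monotone}, any vector annihilating $U_{ab}(x)$ contracts $C^n_{ab}(x)$ to zero. Since $\delta\in C^n_{ab}(x)$, we get $U_{ab}(x)=T^*_xZ$. So $j$ exists, and $j>a$.

Choose a dense open subset $Z^\circ\subset Z$ that contains no base points and over which $\mu$ is an isomorphism. We may assume that at all of its points $\delta\in C^n_{ab}(x)$ and $U_{aj}(x)=T_x^*Z$, and that $U_{a,j-1}(x)$ has constant dimension, necessarily less than $n$.

Let $x\in Z^\circ$, and let $v\ne0$ annihilate $U_{a,j-1}(x)$. By \eqref{eq:monotone}, $\iota_v$ kills each summand of $C^n_{ab}(x)$ with $i_1<j$. Hence
\begin{equation}\label{eq:contract}
0\neq\iota_v\delta\in C^{n-1}_{jb}(x).
\end{equation}

\emph{Proof of} (1). The projection $(T^*_xZ)^{\otimes(n-1)}\to\bigwedge^{n-1}T_x^*Z$ does not kill $\iota_v\delta$. By \eqref{eq:contract}, it is nonzero on some summand of $C^{n-1}_{jb}(x)$. So there are indices $j\le i_1<\cdots<i_n\le b$ and sections $s_p,t_p\in V_{i_pi_{p+1}}$ such that the rational functions
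\[
f_p=s_p/t_p,\qquad 1\le p\le n-1,
\]
are algebraically independent. This is an open condition on the sections, and $k$ is infinite, so we may choose them over $k$.

Let $Z''\to Z'$ be a birational morphism from a smooth projective variety on which
\[
f=(f_1,\ldots,f_{n-1}):Z''\to(\PP^1)^{n-1}
\]
is a morphism. Put $P_p=f_p^*\cO(1)$, and continue to write $H$ for its pullback, which is nef and big. The intervals $[a,j],[i_1,i_2],\ldots,[i_{n-1},i_n]$ overlap at most in their endpoints, and all of the spaces $V_{il}$ are nonzero. Therefore $H\otimes P_1\otimes\cdots\otimes P_{n-1}$ injects into the pullback of $L_b\otimes L_a^\vee$. By \eqref{eq:birational} and \eqref{eq:adjoint},
\[
\HH^0(Z'',\omega_{Z''}\otimes H\otimes P_1\otimes\cdots\otimes P_{n-1})=0 .
\]

Let $C$ be a general fiber of $f$. It is a smooth curve, possibly disconnected, cut out by one section of each $P_p$. By adjunction, the Koszul complex resolves $\omega_C\otimes H|_C$ by sums of the line bundles
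\[
\omega_{Z''}\otimes H\otimes\bigotimes_{p\in S}P_p,\qquad S\subset\{1,\ldots,n-1\},
\]
with the full set $S$ in degree zero. None of these bundles has higher cohomology, by Kawamata--Viehweg vanishing. So every section of $\omega_C\otimes H|_C$ lifts to $Z''$, and we conclude that
\[
\HH^0(C,\omega_C\otimes H|_C)=0 .
\]
Let $C'$ be a component of $C_{\kb}$, of genus $g$. The fiber is general and $\phi_{aj}$ is generically finite, so $H\cdot C'>0$. Riemann--Roch gives $g-1+H\cdot C'=0$. Thus $g=0$ and $H\cdot C'=1$.

Let $K$ be the algebraic closure of $k(f_1,\ldots,f_{n-1})$ in $k(Z)$. We have shown that the generic fiber of the Stein factorization of $f$ is a curve of genus zero over $K$ on which $H$ has degree one. It is therefore $\PP^1_K$.

If $n=1$, this says that $Z\cong\PP^1$ and that $F$ is a $k$-point. If $n\ge2$, then $F$ and its preimage in $Z''$ are smooth and geometrically irreducible by Bertini's theorems, and they are birational to each other. The preimage meets $\PP^1_K$ in a divisor of degree one, that is, in a single $K$-point. Hence $k(F)\cong K$, and $Z$ is birational to $F\times\PP^1$.

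\emph{Proof of} (2). Let $I$ be the variety of pairs $(x,s)$ with $x\in Z^\circ$, $s\in V_{aj}$ and $s(x)=0$. It is a vector bundle over $Z^\circ$, so it is irreducible, and it dominates $V_{aj}$. The condition $d_xs\notin U_{a,j-1}(x)$ defines an open subset of $I$. This subset is nonempty because $U_{aj}(x)=T^*_xZ$. So for general $s$ the condition holds at all points $x$ of a dense open subset of $F$.

At such a point, choose $v$ annihilating $U_{a,j-1}(x)$ with $d_xs(v)\ne0$. Then $v$ is transverse to $F$, so $\iota_v\delta$ restricts to a generator of $\bigwedge^{n-1}T^*_xF$. The spaces $U_{il}(x)$ for the pulled-back chain are the images in $T_x^*F$ of those for $Z$. Restricting \eqref{eq:contract} to $T_xF$ now proves (2).
\end{proof}

\begin{remark}\label{rem:dual}
Condition \eqref{eq:adjoint} is the same for a chain and for its dual. So Proposition \ref{prop:cut} has a mirror image, in which $j$ is the largest index with $\phi_{jb}$ generically finite, $s$ is general in $V_{jb}$, and the exhaustive chain on $F$ is indexed by $[a,j]$.
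\end{remark}

To apply the proposition repeatedly, we must recover \eqref{eq:adjoint} on $F$. The two theorems correspond to two ways of doing so.

\subsection{Nef collections}

\begin{proposition}\label{prop:nef}
Let $Z$ be a smooth projective variety with an exhaustive chain indexed by $[a,b]$, and put $N_i=L_i\otimes L_a^\vee$. Suppose that $N_i$ is nef and $N_i^\vee$ is acyclic for $a<i\le b$. Then $Z$ is rational.
\end{proposition}

\begin{proof}
We use induction on $n=\dim Z$, the case $n=0$ being trivial. Let $n\geq1$. The chain is exhaustive, so $a<b$. Serre duality and the acyclicity of $N_b^\vee$ give \eqref{eq:adjoint}.

Apply Proposition \ref{prop:cut} in the form of Remark \ref{rem:dual}. We obtain $j$, $\mu:Z'\to Z$ and $F\in|H|$, such that $Z$ is birational to $F\times\PP^1$ and the chain on $F$ indexed by $[a,j]$ is exhaustive. We suppress $\mu^*$ from the notation. For $a<i\le j$, consider the exact sequence on $Z'$
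\[
0\to N_i^\vee\otimes H^\vee\to N_i^\vee\to N_i^\vee|_F\to0 .
\]
The middle term is acyclic by \eqref{eq:birational}. The bundle $N_i\otimes H$ is nef and big, so the first term has no cohomology in degrees below $n$. Its cohomology in degree $n$ is dual to $\HH^0(Z',\omega_{Z'}\otimes N_i\otimes H)$.

Now $N_i$ injects into $N_j$, and $H$ injects into $L_b\otimes L_j^\vee$. So this last space injects into $\HH^0(Z',\omega_{Z'}\otimes N_b)$, which is zero. Thus $N_i^\vee|_F$ is acyclic. Since $N_i|_F$ is nef, the induction hypothesis shows that $F$ is rational. Hence so is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
The chain is exhaustive by Proposition \ref{prop:exhaustive}. The bundles $L_0\otimes L_i^\vee$ with $i>0$ are acyclic by \eqref{eq:acyclic}. So Proposition \ref{prop:nef} applies.
\end{proof}

\subsection{Cutting from both ends}

Without nefness, the fixed parts of the linear systems prevent us from applying Kawamata--Viehweg vanishing to $N_i\otimes H$. We can nevertheless cut once from each end of the collection, because every term of the resulting Koszul complex is covered by \eqref{eq:acyclic}.

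\begin{lemma}\label{lem:koszul}
Let $L_0,\ldots,L_r$ be a strong exceptional collection of line bundles on $X$, and let $0\le j<l\le r$. Suppose that we are given either
\begin{enumerate}
\item one section $s\in\Hom(L_0,L_j)$, or
\item two sections $s\in\Hom(L_0,L_j)$ and $s'\in\Hom(L_l,L_r)$.
\end{enumerate}
Let $Y\subset X$ be their zero scheme. Let $F$ be a smooth projective variety, of dimension $\dim X-1$ in the first case and $\dim X-2$ in the second. Let $\nu:F\to X$ be a morphism that factors through $Y$ and is an isomorphism over some nonempty open subset of $Y$. Then
\[
\HH^0\big(F,\omega_F\otimes\nu^*(L_l\otimes L_j^\vee)\big)=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $k=\kb$. Put $n=\dim F$ and $N=\nu^*(L_j\otimes L_l^\vee)$. Let $\mathcal K$ be the Koszul complex of the given sections, tensored with $L_j\otimes L_l^\vee$. In the two cases, $\mathcal K$ is
\begin{gather*}
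\big[\,L_0\otimes L_l^\vee\to L_j\otimes L_l^\vee\,\big],\\
\big[\,L_0\otimes L_r^\vee\to(L_0\otimes L_l^\vee)\oplus(L_j\otimes L_r^\vee)\to L_j\otimes L_l^\vee\,\big],
\end{gather*}
with the last term in degree zero. Every term is acyclic by \eqref{eq:acyclic}, so $\HH^n(X,\mathcal K)=0$.

The sections vanish on $F$, so there is a natural morphism $\mathcal K\to\mathbf{R}\nu_*N$. Choose a point $x\in Y$ near which $F\to Y$ is an isomorphism, and regard it also as a point of $F$. The sections form a regular sequence at $x$. Hence $\mathcal K\to\mathbf{R}\nu_*N$ is an isomorphism near $x$, and it induces an isomorphism on cohomology with support in $x$. It follows that the natural map
\[
\HH^n_x(F,N)\to\HH^n(F,N)
\]
factors through $\HH^n(X,\mathcal K)=0$.

On the other hand, this map is surjective. Indeed, by Serre duality and local duality, its transpose sends a global section of $\omega_F\otimes N^\vee$ to its germ in the completed stalk at $x$. That map is injective because $F$ is integral. So $\HH^n(F,N)=0$, and Serre duality gives the lemma.
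\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We may assume that $d\ge1$. By Proposition \ref{prop:exhaustive}, the chain on $X$ is exhaustive. In particular $r>0$, and \eqref{eq:adjoint} follows from \eqref{eq:acyclic} by Serre duality.

\emph{First cut.} Proposition \ref{prop:cut} gives an index $j$, a section $s\in\Hom(L_0,L_j)$ and a smooth projective variety $F_1$ such that $X$ is birational to $F_1\times\PP^1$. The chain on $F_1$ indexed by $[j,r]$ is exhaustive. Over a dense open subset of $X$, which its image meets, $F_1$ is the zero scheme of $s$.

\emph{Second cut.} Suppose that $d\ge2$. Then $\dim F_1\geq1$, so exhaustiveness forces $j<r$. The first case of Lemma \ref{lem:koszul}, with $l=r$, gives \eqref{eq:adjoint} on $F_1$. Apply Proposition \ref{prop:cut} to $F_1$ in the form of Remark \ref{rem:dual}. We obtain an index $l$ and a smooth projective variety $F_2$ such that $F_1$ is birational to $F_2\times\PP^1$. The chain on $F_2$ indexed by $[j,l]$ is exhaustive.

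The chain on $F_1$ was pulled back from $X$, so the section defining $F_2$ is the pullback of some $s'\in\Hom(L_l,L_r)$. Over a dense open subset of $F_1$, which its image meets, $F_2$ is the zero scheme of $s'$. As $s'$ is general, $F_2$ also meets the locus where $F_1$ agrees with the zero scheme of $s$. So $F_2\to X$ factors through the zero scheme of $(s,s')$ and is an isomorphism over a nonempty open subset of it.

\emph{Third cut.} Suppose that $d\ge3$. Then $j<l$, and the second case of Lemma \ref{lem:koszul} gives \eqref{eq:adjoint} on $F_2$. By Proposition \ref{prop:cut}, $F_2$ is birational to $Z\times\PP^1$ for a smooth projective variety $Z$.

This proves the first assertion. A variety of dimension zero is a $k$-point, so $X$ is rational when $d\le3$.

Finally, let $d=4$. Then $Z$ is a smooth projective curve. By birational invariance,
\[
\HH^1(Z,\cO_Z)\cong\HH^1(X,\cO_X)=\Ext^1(L_0,L_0)=0,
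\]
so $Z$ is a conic. If $k$ is algebraically closed, we are done.

Suppose instead that the collection is full. Then the $L_i$ generate $K_0(X_{\kb})$. Taking determinants, we see that they generate $\op{Pic}(X_{\kb})$, so $\op{Pic}(X)\to\op{Pic}(X_{\kb})$ is surjective. The Hochschild--Serre exact sequence
\[
\op{Pic}(X)\to\op{Pic}(X_{\kb})^{\op{Gal}(\kb/k)}\to\op{Br}(k)\to\op{Br}(X)
\]
shows that $\op{Br}(k)$ injects into $\op{Br}(X)$. As $X$ is smooth, it injects into $\op{Br}(k(X))$. The Brauer class of the conic $Z$ vanishes over $k(Z)\subset k(X)$, so it is zero. Hence $Z\cong\PP^1$, and $X$ is rational.
\end{proof}

\subsection{Projective bundles and blow-ups}

We end by indicating the range of the hypotheses. The construction below is standard; compare \cite{CM}.

\begin{proposition}
Every iterated projective bundle over $k$ has a full, increasing, strong exceptional collection of nef line bundles beginning with $\cO$. Every smooth projective variety with a birational morphism onto such a bundle has a generically full collection of the same kind.
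\end{proposition}

\begin{proof}
Let $\cO=M_0,\ldots,M_q$ be such a collection on $Y$. Let $\pi:X\to Y$ be a projective bundle with $\pi_*\cO(1)=\mathcal E$ of rank $m+1$. Twist $\mathcal E$ by a sufficiently ample line bundle. Then $\cO(1)$ is nef, and for $1\le c\le m$ each bundle $\op{Sym}^c\mathcal E\otimes M_i\otimes M_l^\vee$ has a nonzero section and no higher cohomology.

Order the bundles $\pi^*M_i\otimes\cO(c)$, for $0\le c\le m$, first by $c$ and then by $i$. They form a full exceptional collection by \cite{Orl}. By the choice of twist, the collection is strong, increasing and nef.

For the second statement, pull the collection back. It remains strong exceptional by \eqref{eq:birational}, and it generates the skyscraper sheaves of all points where the morphism is an isomorphism.
\end{proof}

\begin{remark}
The tilting bundle that Ballard and Favero consider on $\PP(\cO_{\PP^n}\oplus\cO_{\PP^n}(-m))$ is a sum of nef line bundles, and these form an increasing collection when $m\ge n$. They show that its generation time is $2n+1$ once $m\ge n+2$ \cite[Section 3.4]{BF}. So the collections covered by Theorem \ref{thm:nef} can have Hochschild dimension as large as $2\dim X-1$. Their collection $\cO,\cO(E_1),\ldots,\cO(E_t),\cO(H),\cO(2H)$ on a blow-up of $\PP^2$ is not increasing when $t\geq2$. It does contain the increasing, generically full subcollection $\cO,\cO(H),\cO(2H)$.
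\end{remark}

\end{document}
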